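\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ctdX}{\widetilde{\mathcal{X}}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\btdX}{\widetilde{\mathbf{X}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{A Short Proof of the Rate Distortion Bounds for Arbitrarily Varying Remote Sources}
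\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A memoryless source is observed by an encoder and a decoder through a channel whose state is chosen by an adversary who sees the entire source block. Budkuley, Dey and Prabhakaran showed that the rate distortion function under randomized coding lies between a maximin and a minimax of a conditional mutual information. We give a short, self-contained proof of both bounds that uses neither types nor typical sets. For the upper bound, we show that the one-shot Wyner--Ziv code of Li and Anantharam, with one fixed memoryless decoding metric, withstands every jamming strategy. The lower bound follows from one entropy calculation and compactness.
\end{abstract}

\section{Introduction}\label{sec:introduction}
Fig.~\ref{fig:setup} shows the system that we study.
\begin{figure}[!ht]
\centering
\begin{tikzpicture}[>=stealth,box/.style={draw,minimum height=8mm,minimum width=18mm}]
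\node[box] (s) at (0,0) {Source};
\node[box] (w) at (3.2,0) {$W_{Y,Z|X,J}$};
\node[box] (a) at (3.2,1.5) {Adversary};
\node[box] (e) at (6.4,0) {Encoder};
\node[box] (d) at (9.6,0) {Decoder};
\node (t) at (8,1.5) {$\Theta$};
\draw[->] (s) -- node[above] {$\bX$} (w);
\draw[->] (s) |- (a);
\draw[->] (a) -- node[right] {$\bJ$} (w);
\draw[->] (w) -- node[above] {$\bY$} (e);
\draw[->] (e) -- node[above] {$M$} (d);
\draw[->] (d) -- node[above] {$\btdX$} (11.6,0);
\draw[->] (w) -- (3.2,-1) -- node[below] {$\bZ$} (9.6,-1) -- (d);
\draw[->,dashed] (t) -| (e);
\draw[->,dashed] (t) -| (d);
\end{tikzpicture}
\caption{Compression of a remote source under jamming}
\label{fig:setup}
\end{figure}
An adversary inspects an independent and identically distributed (i.i.d.) source block $\bX$ and then chooses a jamming block $\bJ$. A memoryless channel turns these two blocks into an observation $\bY$ for the encoder and side information $\bZ$ for the decoder. From $\bZ$ and the encoder's message $M$, the decoder must estimate $\bX$. The two terminals share randomness $\Theta$ that is hidden from the adversary. Budkuley, Dey and Prabhakaran~\cite{bdp} introduced this \emph{arbitrarily varying remote source} and bounded its rate distortion function from both sides. Our purpose is to give a simple proof of their theorem.

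The difficulty is that $(\bX,\bY,\bZ)$ has an unknown law, which need not be memoryless. The proof in~\cite{bdp} uses a separate binned codebook for each type of $\bY$, and a decoder that searches over the jamming types compatible with that type. Its analysis needs covering and packing lemmas, a bound on the distribution of the selected codeword, and the refined Markov lemma of~\cite{bdp-state}. The only other proof that we know, given in~\cite{bdjp} for a stricter distortion criterion, follows the same route.

We replace this machinery with two steps. First, the encoder draws its codeword \emph{exactly} from the memoryless test channel. The distortion of this codeword can then be computed one letter at a time, and no Markov lemma is needed. Second, a \emph{single} memoryless decoding metric is shown to be good on average against all memoryless jammers. The bound on the decoding error is then a product over the letters, and this product is largest when the adversary maximizes each factor separately. Thus the bound for memoryless jammers holds for all jammers.

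The ingredients have a history. Without an adversary, the model combines those of Dobrushin and Tsybakov~\cite{dt} and of Wyner and Ziv~\cite{wz}. Watanabe and Kuzuoka~\cite{wk} obtained bounds of the same shape when only the side information is uncertain. Wyner--Ziv coding by simulation of the test channel appears in~\cite{ld}, and simulation with side information for individual sequences is studied in~\cite{pt}. The code that we use is a finite-alphabet form of the Wyner--Ziv code of Li and Anantharam~\cite{la}, which builds on~\cite{le}. Our Lemma~\ref{lem:match} is a weak form of their Poisson matching lemma; see also~\cite{watanabe}. Closest in method is the work of Liu and Li~\cite{ll} on information hiding, where that lemma is applied to a class of attacks with a decoder designed for one of them. Decoding for a least favourable channel is a classical idea in the theory of unknown and arbitrarily varying channels (cf.~\cite{bbt,stiglitz,ln}). Our converse is the argument of~\cite{wz}, written in terms of the Shannon strategies of~\cite{willems}. What we contribute is the combination of these ideas into a short proof for a source-aware adversary. No result from these papers is assumed.

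Section~\ref{sec:model} fixes the notation and the model, and Section~\ref{sec:result} states the theorem. The proof occupies Section~\ref{sec:proof}, and Section~\ref{sec:conclusion} concludes. The appendices contain the proofs of the two lemmas and of a standard cardinality bound.

\section{Notation and Problem Setup}\label{sec:model}
\subsection{Notation and Preliminaries}
All alphabets are finite, $\log$ has base $2$, and boldface letters are vectors of length $n$. We write $[L]=\{1,\dots,L\}$. The distributions on $\cX$ form the set $\cP(\cX)$, and the channels from $\cY$ to $\cU$ form the set $\cP(\cU|\cY)$. The memoryless extension of a channel $V$ is $V^n$. A distribution or channel is \emph{positive} if all its entries are. A \emph{unit exponential} is a random variable with density $e^{-t}$ on $t>0$.

\subsection{The Problem Setup}
The source $\bX$ is i.i.d.\ with law $P_X$. The adversary draws $\bJ$ from an arbitrary $Q_{\bJ|\bX}\in\cP(\cJ^n|\cX^n)$. Given $(\bX,\bJ)$, the pair $(\bY,\bZ)$ has law $W^n(\cdot,\cdot|\bX,\bJ)$, where $W=W_{Y,Z|X,J}$. The distortion measure is $d:\cX\times\ctdX\to[0,d_{\max}]$, and $d(\bX,\btdX)=\frac1n\sum_i d(X_i,\widetilde X_i)$.

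For $R\ge0$, put $L=\lfloor 2^{nR}\rfloor$. An $(n,R)$ \emph{randomized code} is a random pair $\Theta=(\Psi,\Phi)$ of maps
\[
\Psi:\cY^n\to[L],\qquad \Phi:[L]\times\cZ^n\to\ctdX^n,
\]
independent of $(\bX,\bJ,\bY,\bZ)$. With $M=\Psi(\bY)$ and $\btdX=\Phi(M,\bZ)$, its distortion is
\[
D^{(n)}=\max_{Q_{\bJ|\bX}}\bbE[d(\bX,\btdX)].
\]
We call $R$ \emph{achievable} at distortion $D$ if, for each $\epsilon>0$ and all large $n$, some $(n,R)$ randomized code has $D^{(n)}\le D+\epsilon$. The infimum of these rates is the \emph{rate distortion function} $R(D)$.

\section{The Main Result}\label{sec:result}
Let $\sQ=\cP(\cJ|\cX)$. Given $Q\in\sQ$ and a test channel $V\in\cP(\cU|\cY)$, the symbols $\bbE_Q$ and $I_Q$ refer to the law
\begin{equation}\label{eq:law}
P_X(x)\,Q(j|x)\,W(y,z|x,j)\,V(u|y)
\end{equation}
of $(X,J,Y,Z,U)$. Put
\[
D_0=\min_{\tilde x:\cY\times\cZ\to\ctdX}\ \max_{Q\in\sQ}\bbE_Q[d(X,\tilde x(Y,Z))],\qquad
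D_1=\min_{\tilde x:\cZ\to\ctdX}\ \max_{Q\in\sQ}\bbE_Q[d(X,\tilde x(Z))].
\]
A pair $(V,\tilde x)$, with $\cU$ any finite set and $\tilde x:\cU\times\cZ\to\ctdX$, is \emph{feasible for $Q$} if $\bbE_Q[d(X,\tilde x(U,Z))]\le D$. For $D\in[D_0,D_1]$, define
\begin{align}
R_U^*(D)&=\min_{(V,\tilde x)\text{ feasible for all }Q}\ \ \max_{Q\in\sQ}\ I_Q(U;Y|Z),\label{eq:RU}\\
R_L^*(D)&=\sup_{Q\in\sQ}\ \ \min_{(V,\tilde x)\text{ feasible for }Q}\ I_Q(U;Y|Z).\label{eq:RL}
\end{align}
For $D>D_1$, both quantities are defined to be $0$.

Feasible pairs exist, as one may take $U=Y$. Replacing $U$ by the map $\tilde x(U,\cdot):\cZ\to\ctdX$ preserves the distortion and does not increase $I_Q(U;Y|Z)$. Hence $|\cU|\le|\ctdX|^{|\cZ|}$ suffices, and the minima are attained by compactness. In~\eqref{eq:RL} one may instead require $|\cU|\le|\cY|+1$ (Appendix~\ref{app:card}).

\begin{theorem}[Budkuley, Dey and Prabhakaran~\cite{bdp}]\label{thm:main}
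For every $D\ge D_0$,
\[
R_L^*(D)\le R(D)\le R_U^*(D).
\]
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
\subsection{Achievability}
Under any jamming strategy, each pair $(X_i,J_i)$ has law $P_XQ_i$ for some $Q_i\in\sQ$. So the estimator that attains $D_1$, applied to each $Z_i$, has distortion at most $D_1$ at rate zero. This settles the case $D>D_1$.

Now let $D\in[D_0,D_1]$. Fix a pair $(V,\tilde x)$ that is feasible for all $Q$, and a rate
\begin{equation}\label{eq:rate}
R>\max_{Q\in\sQ}I_Q(U;Y|Z).
\end{equation}
We must show that $R$ is achievable. We delete from $\cU$ any letter that $V$ never outputs. Two lemmas are needed; they are proved in Appendices~\ref{app:match} and~\ref{app:metric}.

\begin{lemma}[Matching, after~\cite{la}]\label{lem:match}
Let $p,p'\in\cP(\cA)$ with $p'$ positive, and let $\xi_{a,m}$, for $(a,m)\in\cA\times[L]$, be independent unit exponentials. Define
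\[
(A,M)=\argmax_{(a,m)}\frac{p(a)}{\xi_{a,m}},\qquad
\hat A=\argmax_{a}\frac{p'(a)}{\xi_{a,M}}.
\]
Then $A\sim p$, and $\bbP(\hat A\ne A\mid A=a)\le \dfrac{p(a)}{L\,p'(a)}$ whenever $p(a)>0$.
\end{lemma}

\begin{lemma}[One metric for all jammers]\label{lem:metric}
Under~\eqref{eq:rate}, there is a positive $q\in\cP(\cU|\cZ)$ such that the ratio $\Lambda=V(U|Y)/q(U|Z)$ satisfies
\[
\max_{Q\in\sQ}\bbE_Q[\log\Lambda]<R.
\]
\end{lemma}

\noindent\emph{Code Construction:} Take $q$ from Lemma~\ref{lem:metric}. The terminals share independent unit exponentials $\xi_{\bu,m}$, indexed by $\cU^n\times[L]$. Ties in the following maximizations have probability zero, and are broken in a fixed order.

\smallskip
\noindent\emph{Encoder operations:} The encoder computes
\[
(\bU,M)=\argmax_{(\bu,m)}\frac{V^n(\bu|\bY)}{\xi_{\bu,m}}
\]
and sends $M$.

\smallskip
\noindent\emph{Decoder operations:} The decoder computes
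\[
\hat\bU=\argmax_{\bu}\frac{q^n(\bu|\bZ)}{\xi_{\bu,M}}
\]
and outputs $\widetilde X_i=\tilde x(\hat U_i,Z_i)$ for $i\in[n]$.

\smallskip
\noindent\emph{Average distortion analysis:} Fix any $Q_{\bJ|\bX}$. The array $\xi$ is independent of $(\bX,\bJ,\bY,\bZ)$. We may therefore condition on these four vectors and apply Lemma~\ref{lem:match} with $p=V^n(\cdot|\bY)$ and $p'=q^n(\cdot|\bZ)$. Its first conclusion gives
\begin{equation}\label{eq:exact}
(\bX,\bJ,\bY,\bZ,\bU)\sim P_X^n\,Q_{\bJ|\bX}\,W^n\,V^n .
\end{equation}
In particular, the $i$th coordinates have the law~\eqref{eq:law} with $Q=Q_i$. By feasibility, $\bbE[d(X_i,\tilde x(U_i,Z_i))]\le D$ for each $i$, and so
\begin{equation}\label{eq:dist}
\bbE[d(\bX,\btdX)]\le D+d_{\max}\,\bbP(\hat\bU\ne\bU).
\end{equation}

To bound the last probability, let $\Lambda_i=V(U_i|Y_i)/q(U_i|Z_i)$. For $s\in(0,1]$, put
\[
g(x,j)=\sum_{y,z,u}W(y,z|x,j)\,V(u|y)\left(\frac{V(u|y)}{q(u|z)}\right)^{s}.
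\]
Then
\begin{align}
\bbP(\hat\bU\ne\bU)
&\stackrel{(a)}{\le} L^{-s}\,\bbE\Big[\prod_{i=1}^n\Lambda_i^s\Big]
\stackrel{(b)}{=} L^{-s}\,\bbE\Big[\prod_{i=1}^n g(X_i,J_i)\Big]\notag\\
&\le L^{-s}\,\bbE\Big[\prod_{i=1}^n \max_j g(X_i,j)\Big]
\stackrel{(c)}{=} L^{-s}\Big(\max_{Q\in\sQ}\bbE_Q[\Lambda^s]\Big)^n.\label{eq:chain}
\end{align}
Step $(a)$ is the second conclusion of Lemma~\ref{lem:match}, combined with $\min\{1,t\}\le t^s$. Step $(b)$ holds because, by~\eqref{eq:exact}, the triples $(Y_i,Z_i,U_i)$ are independent given $(\bX,\bJ)$. Step $(c)$ holds because $\bX$ is i.i.d.\ and $\sum_xP_X(x)\max_jg(x,j)=\max_Q\bbE_Q[\Lambda^s]$.

Since $L\ge 2^{nR}/2$, inequalities~\eqref{eq:dist} and~\eqref{eq:chain} give, for every $n$,
\begin{equation}\label{eq:final}
D^{(n)}\le D+2d_{\max}\,\beta(s)^n,\qquad\text{where }\ \beta(s)=\max_{Q\in\sQ}\bbE_Q\big[2^{s(\log\Lambda-R)}\big].
\end{equation}
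Almost surely, $\log\Lambda$ lies in a finite set of real numbers that does not depend on $Q$. Hence, as $s\downarrow0$,
\[
\beta(s)=1+s\ln 2\,\Big(\max_{Q\in\sQ}\bbE_Q[\log\Lambda]-R\Big)+O(s^2).
\]
By Lemma~\ref{lem:metric}, $\beta(s)<1$ for some small $s>0$. So $R$ is achievable by~\eqref{eq:final}, and $R(D)\le R_U^*(D)$.

\begin{remark}
The same code meets the stricter criterion of~\cite{bdjp}. There the distortion is maximized over all source blocks $\bx$ whose empirical distribution $T_{\bx}$ is within $\delta_n$ of $P_X$, where $\delta_n\to0$. Condition on $\bX=\bx$, and use the inequality of arithmetic and geometric means in step $(c)$. This gives~\eqref{eq:final} with $D$ and $\beta(s)$ replaced by $\max_Q\bbE_Q[d(X,\tilde x(U,Z))]$ and $\beta(s)$, both computed with $T_{\bx}$ in place of $P_X$. For fixed $q$ and $s$, both are linear in $T_{\bx}$. They are therefore at most $D+O(\delta_n)$ and $\beta(s)+O(\delta_n)$ respectively.
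\end{remark}

\subsection{The proof of the lower bound}
Only $D\in[D_0,D_1]$ needs an argument. Let $R$ be achievable, fix $Q\in\sQ$, and let the adversary use $Q^n$. The tuples $(X_i,J_i,Y_i,Z_i)$ are then i.i.d.\ and independent of $\Theta$. Let $\cU$ be the set of all maps from $\cZ$ to $\ctdX$, and let $\tilde x(u,z)=u(z)$.

Given an $(n,R)$ randomized code, write $\Phi_i$ for the $i$th output of its decoder, and define $U_i\in\cU$ by
\[
U_i(z)=\Phi_i\big(M,(Z_1,\dots,Z_{i-1},z,Z_{i+1},\dots,Z_n)\big).
\]
Then $\widetilde X_i=U_i(Z_i)$. Moreover, $U_i$ is determined by $Y_i$ and $(\Theta,(Y_k,Z_k)_{k\ne i})$, and the latter is independent of $(X_i,J_i,Y_i,Z_i)$. So $(X_i,J_i,Y_i,Z_i,U_i)$ has the law~\eqref{eq:law} for some test channel $V_i$.

Let $K$ be uniform on $[n]$ and independent of everything else. The tuple $(X,J,Y,Z,U)=(X_K,J_K,Y_K,Z_K,U_K)$ has the law~\eqref{eq:law} with $V=\frac1n\sum_iV_i$, and $\bbE_Q[d(X,U(Z))]\le D^{(n)}$. Since $(U_i,Z_i)$ is a function of $(M,\bZ,\Theta)$,
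\begin{align*}
nR\ge I(\bY;M|\bZ,\Theta)
&=nH(Y|Z)-H(\bY|M,\bZ,\Theta)\\
&\ge nH(Y|Z)-\sum_{i=1}^nH(Y_i|U_i,Z_i)\\
&=nH(Y|Z)-nH(Y|U,Z,K)\ \ge\ nI_Q(U;Y|Z).
\end{align*}

The set $\{V\in\cP(\cU|\cY):I_Q(U;Y|Z)\le R\}$ is compact and does not depend on $n$. As $R$ is achievable, we have shown that the continuous function $V\mapsto\bbE_Q[d(X,U(Z))]$ has infimum at most $D$ on this set. A minimizer gives a pair that is feasible for $Q$ and has $I_Q(U;Y|Z)\le R$. As $Q$ and the achievable rate $R$ were arbitrary, $R_L^*(D)\le R(D)$. This proves Theorem~\ref{thm:main}.\hfill\IEEEQED

\section{Conclusion}\label{sec:conclusion}
We have reproved the bounds of~\cite{bdp} in their original generality. The code attaining the upper bound makes no attempt to identify the jamming strategy: once the test channel is fixed, the adversary affects the design only through the single-letter metric $q$. Exact sampling controls the distortion, and the product bound~\eqref{eq:chain} handles the adversary's memory and its non-causal knowledge of the source. The argument does not address the gap between the two bounds.

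\appendices
\section{Proof of Lemma~\ref{lem:match}}\label{app:match}
Fix $(a,m)$ with $p(a)>0$, and let $E$ be the event $(A,M)=(a,m)$. Given $\xi_{a,m}=t$, this event says, up to a null set, that
\begin{equation}\label{eq:win}
\xi_{b,k}>t\,p(b)/p(a)\quad\text{for all }(b,k)\ne(a,m).
\end{equation}
The thresholds in~\eqref{eq:win} add up to $tL/p(a)-t$. Multiplying by the density $e^{-t}$ of $\xi_{a,m}$, we get
\[
\bbP(E,\ \xi_{a,m}\in dt)=e^{-tL/p(a)}\,dt .
\]
Thus $\bbP(E)=p(a)/L$, which gives $A\sim p$. The same formula gives $\bbE[\xi_{a,m}|E]=p(a)/L$.

Now condition on $E$ and on $\xi_{a,m}=t$. By~\eqref{eq:win} and memorylessness, each $\xi_{b,m}$ with $b\ne a$ is a unit exponential plus a nonnegative constant. So, for any $c\ge0$, it is at most $c$ with probability at most $c$. The error $\hat A\ne a$ requires $\xi_{b,m}\le t\,p'(b)/p'(a)$ for some $b\ne a$. By the union bound, this has probability at most $t/p'(a)$. Averaging over $t$ gives
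\[
\bbP(\hat A\ne a\mid E)\le\frac{p(a)}{L\,p'(a)},
\]
and averaging over $m$ finishes the proof.\hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:metric}}\label{app:metric}
Since $I_Q(U;Y|Z)=\inf_q\bbE_Q[\log\Lambda]$, the lemma exchanges a maximum and an infimum, and it is an instance of the minimax theorem. We give a direct proof by the usual perturbation of a maximizer.

For $P\in\cP(\cY\times\cZ)$ and positive $q$, let $(Y,Z,U)\sim PV$ and write
\[
f(P)=I(U;Y|Z)=H(U|Z)-H(U|Y),\qquad G(P,q)=\bbE\Big[\log\frac{V(U|Y)}{q(U|Z)}\Big].
\]
The function $G$ is linear in $P$, and $G(P,q)\ge f(P)\ge0$ because relative entropy is nonnegative. If $P$ is positive, the conditional law $q_P$ of $U$ given $Z$ is positive and continuous in $P$, and $G(P,q_P)=f(P)$.

Let $P_Q$ be the law of $(Y,Z)$ in~\eqref{eq:law}, and let $\pi$ be uniform on $\cY\times\cZ$. For $\eta\in(0,1)$,
\[
\cK=\{(1-\eta)P_Q+\eta\pi:Q\in\sQ\}
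\]
is a compact convex set of positive distributions. By~\eqref{eq:rate} and the uniform continuity of $f$, we can choose $\eta$ so small that $\max_{\cK}f<(1-\eta)R$. Let $P^*$ attain this maximum, and take $q=q_{P^*}$.

For $P\in\cK$ and $t\in(0,1)$, the point $P_t=(1-t)P^*+tP$ lies in $\cK$, so
\[
f(P^*)\ge f(P_t)=(1-t)G(P^*,q_{P_t})+tG(P,q_{P_t})\ge(1-t)f(P^*)+tG(P,q_{P_t}).
\]
Hence $G(P,q_{P_t})\le f(P^*)$, and letting $t\downarrow0$ gives $G(P,q)\le f(P^*)$. Apply this to $P=(1-\eta)P_Q+\eta\pi$. As $G(\pi,q)\ge0$, we obtain
\[
(1-\eta)\,G(P_Q,q)\le f(P^*)<(1-\eta)R\qquad\text{for all }Q\in\sQ.
\]
Since $G(P_Q,q)=\bbE_Q[\log\Lambda]$, the lemma follows.\hfill\IEEEQED

\section{The Alphabet of $U$ in the Lower Bound}\label{app:card}
We include the standard argument (cf.~\cite{wz}) that the restriction $|\cU|\le|\cY|+1$ leaves~\eqref{eq:RL} unchanged. Fix $Q$, $V$ and $\tilde x$. For each $u$ of positive probability, put
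\[
p_u=P_{Y|U=u},\qquad h_u=H(Y|Z,U=u),\qquad d_u=\bbE_Q[d(X,\tilde x(u,Z))\mid U=u].
\]
Consider the vectors $w\ge0$ that satisfy the $|\cY|+1$ linear equations
\[
\sum_uw_up_u=P_Y,\qquad \sum_uw_ud_u=\bbE_Q[d(X,\tilde x(U,Z))].
\]
They form a polytope of probability vectors containing $P_U$. Each $w$ defines a test channel $w_up_u(y)/P_Y(y)$ on the support of $P_Y$. Under it, $U\sim w$ and the law of $(X,Y,Z)$ given $U=u$ is unchanged. So the distortion is unchanged, and $I(U;Y|Z)=H(Y|Z)-\sum_uw_uh_u$. This affine function of $w$ is minimized at a vertex of the polytope, and a vertex has at most $|\cY|+1$ nonzero coordinates.\hfill\IEEEQED

\begin{thebibliography}{99}

\bibitem{bdp}
A.~J. Budkuley, B.~K. Dey, and V.~M. Prabhakaran, ``Coding for arbitrarily varying remote sources,'' arXiv:1704.07693, 2017.

\bibitem{bdp-state}
A.~J. Budkuley, B.~K. Dey, and V.~M. Prabhakaran, ``Communication in the presence of a state-aware adversary,'' arXiv:1509.08299, 2015.

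\bibitem{bdjp}
A.~J. Budkuley, B.~K. Dey, S.~Jaggi, and V.~M. Prabhakaran, ``Arbitrarily varying remote sources,'' arXiv:1809.04464, 2018.

\bibitem{dt}
R.~Dobrushin and B.~Tsybakov, ``Information transmission with additional noise,'' \emph{IRE Trans. Inform. Theory}, vol.~8, pp. 293--304, 1962.

\bibitem{wz}
A.~D. Wyner and J.~Ziv, ``The rate-distortion function for source coding with side information at the decoder,'' \emph{IEEE Trans. Inform. Theory}, vol.~22, pp. 1--10, 1976.

\bibitem{wk}
S.~Watanabe and S.~Kuzuoka, ``Universal Wyner-Ziv coding for distortion constrained general side information,'' \emph{IEEE Trans. Inform. Theory}, vol.~60, pp. 7568--7583, 2014.

\bibitem{ld}
Z.~Luo and I.~Devetak, ``Channel simulation with quantum side information,'' arXiv:quant-ph/0611008, 2006.

\bibitem{pt}
G.~Padda and D.~Touchette, ``Round-preserving asymptotic compression of prior-free interactive protocols,'' arXiv:2507.13464, 2025.

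\bibitem{la}
C.~T. Li and V.~Anantharam, ``A unified framework for one-shot achievability via the Poisson matching lemma,'' \emph{IEEE Trans. Inform. Theory}, vol.~67, 2021; arXiv:1812.03616.

\bibitem{le}
C.~T. Li and A.~El~Gamal, ``Strong functional representation lemma and applications to coding theorems,'' \emph{IEEE Trans. Inform. Theory}, vol.~64, 2018; arXiv:1701.02827.

\bibitem{watanabe}
S.~Watanabe, ``Tight exponential strong converses for lossy source coding with side-information and distributed function computation,'' arXiv:2504.16380, 2025.

\bibitem{ll}
Y.~Liu and C.~T. Li, ``One-shot information hiding and compound wiretap channels,'' arXiv:2609.22439, 2026.

\bibitem{bbt}
D.~Blackwell, L.~Breiman, and A.~J. Thomasian, ``The capacities of certain channel classes under random coding,'' \emph{Ann. Math. Statist.}, vol.~31, pp. 558--567, 1960.

\bibitem{stiglitz}
I.~G. Stiglitz, ``Coding for a class of unknown channels,'' \emph{IEEE Trans. Inform. Theory}, vol.~12, pp. 189--195, 1966.

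\bibitem{ln}
A.~Lapidoth and P.~Narayan, ``Reliable communication under channel uncertainty,'' \emph{IEEE Trans. Inform. Theory}, vol.~44, pp. 2148--2177, 1998.

\bibitem{willems}
F.~M.~J. Willems, ``Computation of the Wyner--Ziv rate-distortion function,'' Technische Hogeschool Eindhoven, Tech. Rep., 1983.

\end{thebibliography}
\end{document}
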